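\documentclass[reqno,10pt,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newtheorem*{notation}{\textbf{Notation}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dd}{i\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ag}{\mathbf{a}}
\newcommand{\bg}{\mathbf{b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tM}{\tilde{M}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\tp}{\tilde{\varphi}}

\begin{document}

\title{A short proof of the Kummer construction for Kcsc metrics}
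\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arezzo, Lena and Mazzieri proved that a compact constant scalar curvature K\"ahler orbifold can be desingularized by Ricci-flat ALE models, keeping the scalar curvature constant, when the singular points satisfy a balancing condition. We give a short direct proof, the same in all dimensions. It rests on a glued metric with uniformly bounded Ricci curvature, and it uses no weighted function spaces, Cauchy data matching, extremal metrics or Futaki invariants.
\end{abstract}

\maketitle

\noindent{\it Math. Subject Classification:} 58E11, 32Q15, 53C55.

\section{Introduction}

\noindent The purpose of this paper is to simplify the proof of a theorem of Arezzo, Lena and Mazzieri (\cite[Theorem 1.1]{ALM}, see also \cite{ADLM}). That theorem produces K\"ahler metrics of constant scalar curvature (Kcsc) on resolutions of orbifolds which carry holomorphic vector fields.

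We first describe the objects involved. Let $(M,\omega)$ be a compact connected Kcsc orbifold of complex dimension $m\geq 2$, with isolated singularities and scalar curvature $s_\omega$. Let $p_1,\dots,p_N$ be singular points with nontrivial local groups $\Gamma_j\subset SU(m)$, and let $(X_j,\eta_j)$ be a Ricci-flat ALE K\"ahler resolution of $\CC^m/\Gamma_j$. At infinity $\eta_j$ has a potential
\[
\tfrac12|x|^2-c(\Gamma_j)|x|^{2-2m}+\dots,
\]
where the constant $c(\Gamma_j)>0$ depends on $\eta_j$. Replacing a normal coordinate ball around each $p_j$ by its preimage in $X_j$ gives
\[
\pi\colon \tM=M\sqcup_{p_1}X_1\sqcup_{p_2}\dots\sqcup_{p_N}X_N\longrightarrow M .
\]
Any other singular point is left untouched. We write $[\tilde\eta_j]\in H^2(\tM,\RR)$ for the class which equals $[\eta_j]$ near $\pi^{-1}(p_j)$ and vanishes on the complement of $\pi^{-1}(p_j)$. Finally, $\LL_\omega$ is the linearized scalar curvature operator, whose kernel consists of the Hamiltonian potentials of Killing fields.

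\begin{teo}[Arezzo--Lena--Mazzieri]\label{main}
Let $1,\varphi_1,\dots,\varphi_d$ be a basis of $\ker\LL_\omega$, with $\varphi_1,\dots,\varphi_d$ of zero mean. Suppose that the $d\times N$ matrix
\[
\Theta_{ij}=\Delta_\omega\varphi_i(p_j)+s_\omega\,\varphi_i(p_j)
\]
has rank $d$, and that $\Theta\,\bg=0$ for some $\bg\in(\RR^+)^N$. Then for every small $\ep>0$ the orbifold $\tM$ has a Kcsc metric in a class
\[
\pi^*[\omega]+\sum_{j=1}^N\ep^2\,\tilde b_j^2\,[\tilde\eta_j],
\]
where
\[
\big|\tilde b_j^{2m}-B_j^{2m}\big|\leq C\ep^{1/4},\qquad
B_j^{2m}:=\frac{|\Gamma_j|\,b_j}{2(m-1)\,c(\Gamma_j)\,|\Sp^{2m-1}|}\,.
\]
\end{teo}

\begin{remark}
The hypotheses are those of \cite{ALM} after substituting the condition $c_j=s_\omega b_j$ imposed there. Since $\Theta\bg=0$, ``full rank'' can only mean rank $d$.

The class and the constants $B_j$ above are the ones constructed in \cite[Sections 5 and 6]{ALM}. The statement printed there has instead the coefficients $\ep^{2m}\tilde b_j^{2m}$, with $\tilde b_j^{2m}=\beta_j+O(\ep^\gamma)$ for some $\gamma>0$ and $\beta_j=|\Gamma_j|b_j/(2m-2)$. This presupposes a normalization of the models, because multiplying one $\eta_j$ by a constant changes the class and not the hypotheses. To obtain the printed formulas, scale each $\eta_j$ so that $B_j^2=\beta_j$, apply Theorem \ref{main} with $\ep^m$ in place of $\ep$, and rename $\tilde b_j^2$ as $\tilde b_j^{2m}$. The complex orbifold $\tM$ does not depend on the scale at which the models are attached, by Lemma \ref{volume}.
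\end{remark}

We know of two earlier proofs. The original one follows the method of Arezzo and Pacard \cite{AP1,AP2}. It needs Fredholm theory in weighted spaces on $M$ and on the models, expansions of multi-pole fundamental solutions of $\LL_\omega$, several correction terms on the models, two nonlinear boundary value problems, and a matching of their Cauchy data.

The second proof is due to Arezzo, Della Vedova and Mazzieri \cite{ADM}, and it also covers scalar flat models. They expand the Futaki invariant of the resolution and combine it with the existence theorem for extremal metrics of \cite{ALM2}. The analysis is then contained in \cite{ALM2}, which again uses weighted spaces and data matching, now equivariantly with respect to a torus. A variational approach to extremal metrics on resolutions, based on pluripotential theory and the Chen--Cheng estimates, is developed in \cite{BJT}.

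In \cite{ALM} Ricci-flat models are the hardest case, because the obstruction only appears at order $\ep^{2m}$. Here Ricci-flatness is what makes the proof short. We \emph{add} the potentials of the base and of the model on the whole neck $\ep\lesssim|z|\lesssim1$. The resulting metric has bounded Ricci curvature, and its scalar curvature is $s_\omega+O(\ep^{2m}|z|^{-2m})$. The first fact makes the linearized operator equal to $\Delta^2$ plus a second order term with bounded coefficients, so the Lax--Milgram lemma inverts it modulo $\ker\LL_\omega$. The second makes the correction so small that it affects the obstruction only at order $\ep^{2m+1}$. The balancing condition, including the relation $c_j=s_\omega b_j$, can therefore be read off the glued metric by integrating by parts.

Several ingredients come from earlier work. Solving the equation modulo the kernel and then treating a finite dimensional problem is the scheme of Sz\'ekelyhidi \cite{Sz1,Sz2}. Each potential is transplanted to the other side of the neck in those papers and in \cite{ALM}. Combining a global integral estimate with local estimates at the scale of the models is the method of Joyce's constructions of exceptional holonomy \cite{Joyce}. For Ricci-flat Kummer surfaces there are Sobolev space proofs by Donaldson \cite{Don} and by Shackleton \cite{Sha}, and the latter also uses a uniform Ricci bound. The sum in Proposition \ref{obstruction} is the leading term of the Futaki invariant found in \cite[Theorem 2.3]{ADM}, although we reach it differently. Apart from textbook analysis, the results that we use without proof are all stated in Section \ref{prelim}, and none of them is a gluing result.

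\smallskip

\noindent{\bf Structure of the paper:} Section \ref{prelim} recalls what is needed about the base and the models, and Section \ref{glued} defines the glued metrics. Sections \ref{linear} and \ref{nonlinear} solve the linear and the nonlinear equation modulo a finite dimensional space. Section \ref{balancing} computes the obstruction and proves Theorem \ref{main}.

\section{Notations and preliminaries}\label{prelim}

\subsection{The scalar curvature equation}

For a K\"ahler form $\omega$ with Ricci form $\rho_\omega$ we set
\[
d\mu_\omega=\omega^m/m!,\qquad \Delta_\omega u=\tr_\omega\dd u,\qquad s_\omega=\tr_\omega\rho_\omega .
\]
Both $\Delta_\omega$ and $s_\omega$ are half of their Riemannian counterparts, which does not affect the hypotheses of Theorem \ref{main}. The subscript $0$ refers to the flat form $\omega_0=\dd|z|^2/2$.

Put $\alpha=\dd u$ and regard $(1,1)$-forms as endomorphisms. Then
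\begin{equation}\label{expansion}
s_{\omega+\alpha}=\tr\big[(I+\alpha)^{-1}\big(\rho_\omega-\dd\log\det(I+\alpha)\big)\big]
=s_\omega-\LL_\omega u+Q_\omega(\alpha),
\end{equation}
where
\begin{align}
\LL_\omega u&=\Delta_\omega^2u+\langle\rho_\omega,\dd u\rangle,\notag\\
Q_\omega(\alpha)&=F_0(\alpha)*\rho_\omega*\alpha*\alpha+F_1(\alpha)*\nabla\alpha*\nabla\alpha+F_2(\alpha)*\alpha*\nabla^2\alpha .\label{Q}
\end{align}
Here $*$ denotes a contraction and the $F_l$ are universal power series, convergent for small $\alpha$. When $s_\omega$ is constant, $\LL_\omega$ is the Lichnerowicz operator $\mathcal D^*\mathcal D$ with $\mathcal D=\overline\partial\,\nabla^{1,0}$, so it is self-adjoint and nonnegative \cite[Chapter 4]{SzBook}.

\subsection{The K\"ahler potential of the orbifold}

From now on $(M,\omega)$ is as in the introduction, and $s=s_\omega$. In $\Gamma_j$-equivariant normal coordinates at $p_j$ we have
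\[
\omega=\omega_0+\dd\psi_j,\qquad \psi_j=O(|z|^4).
\]
No nonzero linear function is $\Gamma_j$-invariant. Hence every smooth function $\varphi$ on $M$ satisfies
\begin{equation}\label{nolinear}
\varphi-\varphi(p_j)=O(|z|^2).
\end{equation}
The hypotheses of Theorem \ref{main} do not depend on the choice of $\varphi_1,\dots,\varphi_d$. We choose them, together with a constant $\varphi_0$, to form an $L^2$-orthonormal basis of $\ker\LL_\omega$.

\subsection{The K\"ahler potential of a Ricci-flat ALE resolution}

Let $\Gamma\subset SU(m)$ be finite and nontrivial, acting freely on $\CC^m\setminus\{0\}$. Let $X\to\CC^m/\Gamma$ be a resolution with a Ricci-flat K\"ahler form $\eta$ which is ALE, that is, $\nabla^l(\eta-\omega_0)=O(|x|^{-2m-l})$ for all $l$. (A slower decay gives the same metrics, see Remark \ref{rate}.) As in \cite{ALM}, we start from the following expansion.

\begin{prop}[Joyce {\cite[Theorem 8.2.3]{Joyce}}]\label{joyce}
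There is a constant $c(\Gamma)>0$ such that, for large $|x|$,
\[
\eta=\omega_0+\dd h,\qquad \nabla^l(h-G)=O(|x|^{3/2-2m-l})\ \text{ for all } l\geq0,\qquad G:=-c(\Gamma)|x|^{2-2m}.
\]
\end{prop}

The function $G$ is a multiple of the Newton kernel: for every $\Gamma$-invariant $f\in C^\infty_c(\CC^m)$,
\begin{equation}\label{newton}
\int_{\CC^m/\Gamma}G\,\Delta_0f\,d\mu_0=v\,f(0),\qquad v:=\frac{(m-1)\,c(\Gamma)\,|\Sp^{2m-1}|}{|\Gamma|}\,.
\end{equation}
We write $v_j$ for this constant on $X_j$, so that $B_j^{2m}=b_j/(2v_j)$. The next two facts are known, and we include their proofs.

\begin{lemma}\label{volume}
We have $\eta^m=\omega_0^m$ away from the exceptional set. The dilations $x\mapsto tx$, $t>0$, lift to a smooth family of automorphisms $\sigma_t$ of $X$.
\end{lemma}

\begin{proof}
The function $\log(\eta^m/\omega_0^m)$ is pluriharmonic on $\CC^m\setminus\{0\}$ and tends to zero at infinity. By the maximum principle it vanishes on every affine complex line missing the origin, hence everywhere.

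It follows that $\Omega=dx^1\wedge\dots\wedge dx^m$ has constant $\eta$-norm, so it extends to a nowhere vanishing holomorphic form on $X$. Let $Z=\sum x^l\partial/\partial x^l$. Every $\Gamma$-invariant holomorphic form on $\CC^m$ extends holomorphically to any resolution of $\CC^m/\Gamma$ \cite[Lemma 1.11]{St}. Applying this to $\iota_Z\Omega$ shows that $Z$ extends to $X$. Its flow is complete because $X\to\CC^m/\Gamma$ is proper.
\end{proof}

For $a>0$ we set $\eta_a=a^2\sigma_{1/a}^*\eta$ and $h_a(z)=a^2h(z/a)$. Then $\eta_a$ is a Ricci-flat metric in the class $a^2[\eta]$, it satisfies $\eta_a^m=\omega_0^m$, and $\eta_a=\omega_0+\dd h_a$ where $|z|/a$ is large.

\begin{remark}\label{rate}
In \cite{ALM} the form $\theta=\eta-\omega_0$ is only required to satisfy $\nabla^l\theta=O(|x|^{-\nu-l})$ for some $\nu>0$. This implies the same bound with $\nu=2m$. Indeed, a closed positive $(1,1)$-form on $\CC^m\setminus\{0\}$ extends across the origin as a closed positive current \cite{Ha}. So $\Delta_0\theta=\dd\tr\theta$ on $\CC^m$. By Liouville's theorem, $\theta$ is the convolution of $\tr\theta$ with $\dd$ of the Newton kernel, which is homogeneous of degree $-2m$. The identity $\eta^m=\omega_0^m$, whose proof used only $\theta\to0$, expresses $\tr\theta$ by terms at least quadratic in $\theta$. Hence any rate $\nu\neq m$ improves to $\min(2\nu,2m)$. Starting from an irrational $\nu$, we reach $2m$ in finitely many steps.
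\end{remark}

\section{The glued metrics}\label{glued}

Fix $\Lambda$ with $\Lambda^{-1}<B_j<\Lambda$ for all $j$. The model $X_j$ will be attached at a scale $a_j$, where
\[
\ag=(a_1,\dots,a_N)\in[\ep/\Lambda,\Lambda\ep]^N .
\]
Throughout, $\ep$ is small, and all constants are independent of $\ep$ and $\ag$. When working near a single point $p_j$ we drop the index $j$.

Choose $r_0$ so small that $|\dd\psi|\leq1/4$ on the closure of each of the disjoint coordinate balls $U=\{|z|<3r_0\}$. Choose $R\geq1$ so large that $h_a$ is defined, with $|\dd h_a|\leq1/4$, for $|z|\geq R\ep$. We put $\tU=\pi^{-1}(U)\subset X$ and call $\{|z|\leq2R\ep\}\subset\tU$ the \emph{core}. We denote by $M_t$ the complement in $M$ of the $N$ balls $\{|z|<t\}$.

Fix a smooth cutoff $\chi\colon\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let $\chi_t=\chi(|z|/t)$. Let $w=\chi_{r_0}h_a$ near each $p_j$, extended by zero. We define
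\begin{equation}\label{metric}
\omega_\ag=
\begin{cases}
\eta_a+\dd\big((1-\chi_{R\ep})\psi\big)&\text{on }\{|z|\leq r_0\}\subset\tU,\\
\omega+\dd w&\text{on }M_{2R\ep}.
\end{cases}
\end{equation}
On the neck $2R\ep\leq|z|\leq r_0$ both lines equal $\omega_0+\dd\psi+\dd h_a$. Since $\Sp^{2m-1}/\Gamma$ has no real cohomology in degrees $1$ and $2$, a class in $H^2(\tM,\RR)$ is determined by its restrictions to the pieces in \eqref{metric}. Hence
\begin{equation}\label{class}
[\omega_\ag]=\pi^*[\omega]+\sum_j a_j^2[\tilde\eta_j].
\end{equation}

\begin{notation}
Let $r=\max(|z|,R\ep)$ on each $\tU$, and $r=3r_0$ elsewhere. We write $A=\OO(\ep^\mu r^\nu)$ if $|\nabla^lA|\leq C_l\,\ep^\mu r^{\nu-l}$ for all $l\geq0$. Norms and derivatives are those of $\eta_a$ on $\tU$ and of $\omega$ on $M_{R\ep}$. On the overlap both give the same notion as $\omega_0$. A plain $O$ carries no claim about derivatives.

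Objects attached to $\omega_\ag$ have the subscript $\ag$. We set
\[
E=s_\ag-s,\qquad V=\omega_\ag^m/\omega^m,
\]
the function $V$ being defined away from the exceptional set.
\end{notation}

Since $\psi=\OO(r^4)$ and $h_a=\OO(\ep^{2m}r^{2-2m})$ for $|z|\geq R\ep$, we have
\begin{equation}\label{close}
\omega_\ag-\eta_a=\OO(r^2)\ \text{ on }\tU,\qquad
\omega_\ag-\omega=\OO(\ep^{2m}r^{-2m})\ \text{ on }M_{2R\ep}.
\end{equation}
Together with the choice of $r_0$ and $R$, this shows that $\omega_\ag$ is a K\"ahler form, uniformly equivalent to $\eta_a$ on $\tU$ and to $\omega$ on $M_{2R\ep}$. It also shows that $\omega_\ag$ defines the same notion of $\OO$.

\begin{lemma}\label{error}
We have
\[
\rho_\ag=\OO(1),\qquad E=\OO(\ep^{2m}r^{-2m}),\qquad V-1=O(\ep^{2m}r^{2-2m}).
\]
On $M_{2R\ep}$ we also have $\rho_\ag-\rho_\omega=\OO(\ep^{2m}r^{-2m})$.
\end{lemma}

\begin{proof}
On the core $r$ is comparable to $\ep$, and $\omega_\ag^m/\eta_a^m=1+\OO(\ep^2)$. As $\eta_a$ is Ricci-flat, $\rho_\ag=-\dd\log(\omega_\ag^m/\eta_a^m)=\OO(1)$, and so $E=\OO(1)$. By Lemma \ref{volume}, $V=(\omega_\ag^m/\eta_a^m)(\omega_0^m/\omega^m)=1+O(\ep^2)$.

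On the neck put $A=\dd\psi=\OO(r^2)$ and $A'=\dd h_a=\OO(\ep^{2m}r^{-2m})$. Lemma \ref{volume} says that $\det(I+A')=1$. Therefore
\begin{align*}
\log V&=\log\det(I+A+A')-\log\det(I+A)-\log\det(I+A')\\
&=\int_0^1\!\!\int_0^1\partial_t\partial_{t'}\log\det(I+tA+t'A')\,dt\,dt' .
\end{align*}
The integrand is $-\tr(PAPA')$ with $P=(I+tA+t'A')^{-1}=\OO(1)$. Hence $\log V=\OO(\ep^{2m}r^{2-2m})$. On $M_{r_0}$ the same bound follows at once from \eqref{close}. The claims on $M_{2R\ep}$ now follow from $\rho_\ag-\rho_\omega=-\dd\log V$ and \eqref{close}.
\end{proof}

We transfer each $\varphi\in\ker\LL_\omega$ to $\tM$ by making it constant near the exceptional set:
\[
\tp=\varphi(p)+(1-\chi_{R\ep})\big(\varphi-\varphi(p)\big)\ \text{ on each }\tU,\qquad \tp=\varphi\ \text{ elsewhere.}
\]
The space $K=\operatorname{span}\{\tp_0,\dots,\tp_d\}$ does not depend on $\ag$, and $\tp_0$ is constant. By the bound on $V$,
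\begin{equation}\label{gram}
\int_{\tM}\tp_i\,\tp_l\,d\mu_\ag=\delta_{il}+O(\ep).
\end{equation}

\begin{lemma}\label{kernel}
For $\varphi\in\ker\LL_\omega$ the tensors $\tp$, $\nabla\tp$ and $\nabla^2\tp$ are $\OO(1)$. The formal adjoint of $\LL_\ag$ satisfies $\LL_\ag^*\tp=\OO(\ep^{2m}r^{-2m-2})$.
\end{lemma}

\begin{proof}
The first claim holds because $\tp-\varphi(p)=\OO(r^2)$ on $\tU$, by \eqref{nolinear}. For the second, write
\[
\LL_\ag^*\tp=\Delta_\ag(\Delta_\ag\tp)+(\dd)^*(\tp\,\rho_\ag).
\]
Each term is a second order operator applied to an $\OO(1)$ tensor. So the sum is $\OO(r^{-2})$, which is the claim on the core. On $M_{2R\ep}$ we have $\tp=\varphi$ and $\LL_\omega^*\varphi=0$. Passing from $\omega$ to $\omega_\ag$ changes the two tensors, and the metric which defines the two operators, by $\OO(\ep^{2m}r^{-2m})$. This gives the claim there.
\end{proof}

\section{Linear analysis}\label{linear}

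\subsection{Uniform inequalities}

All norms are taken with respect to $\omega_\ag$. We fix the integer $k=m+1$ and the conjugate exponents
\[
q=\frac{4m}{2m-3},\qquad q'=\frac{4m}{2m+3}\in(1,2),\qquad\text{so that}\qquad \frac{2m}{q'}=m+\frac32 .
\]

On an ALE manifold, compactly supported functions satisfy the scale invariant Sobolev inequality $\|u\|_{L^{t^*}}\leq C\|\nabla u\|_{L^t}$, where $1\leq t<2m$ and $1/t^*=1/t-1/(2m)$. (It holds on the exterior of a Euclidean ball, and the Poincar\'e inequality on a compact piece gives the rest.) Apply it on $(X,\eta_a)$ to $\chi_{r_0}u$, and apply the Sobolev inequality of $M$ to what remains of $u$. This gives $\|u\|_{L^{t^*}}\leq C\|u\|_{W^{1,t}}$ on $\tM$. We use this first with $t=2$, for $u$ and $|\nabla u|$, and then with $t=4m/(2m-1)<2^*$. As the volume is bounded, we obtain
\begin{equation}\label{sobolev}
\|u\|_{L^q}\leq C\|u\|_{H^2}.
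\end{equation}

Higher derivatives are measured at scale $\ep$. For a tensor $A$ let
\[
\|A\|_l=\ep^{-m}\sum_{n=0}^l\ep^n\|\nabla^nA\|_{L^2}.
\]
Up to a power of $\ep$ depending on the type of $A$, this is the usual $H^l$ norm of the metric $\ep^{-2}\omega_\ag$. By \eqref{close} this metric has uniformly bounded geometry. That is, $\tM$ is covered with bounded overlap by (orbifold) charts of a fixed size, in which the metric, its inverse and their derivatives are uniformly bounded. Summing the local Sobolev and elliptic estimates over these charts, and using $k>m$, we get
\begin{gather}
\sup|A|\leq C\|A\|_k,\qquad \|A*A'\|_k\leq C\|A\|_k\|A'\|_k,\label{algebra}\\
\|A\|_{k+2}\leq C\big(\ep^2\|\Delta_\ag A\|_k+\|A\|_0\big).\label{elliptic}
\end{gather}
In \eqref{elliptic}, $A$ is a differential form and $\Delta_\ag=-\frac12(dd^*+d^*d)$, which commutes with $\dd$. Since $r\geq\ep$, multiplication by an $\OO(1)$ tensor is uniformly bounded for each norm $\|\cdot\|_l$.

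\subsection{Solution of the linearized equation}

Consider the bilinear form of $\LL_\ag$,
\[
\BB_\ag(u,u')=\int_{\tM}\big(\Delta_\ag u\,\Delta_\ag u'+u'\langle\rho_\ag,\dd u\rangle\big)\,d\mu_\ag .
\]
It is uniformly bounded on $H^2$, because $\rho_\ag$ is bounded. Let $K^\perp$ be the orthogonal complement of $K$ in $L^2(d\mu_\ag)$.

\begin{lemma}\label{coercive}
For all $u\in H^2\cap K^\perp$ we have $\|u\|_{H^2}^2\leq C\,\BB_\ag(u,u)$.
\end{lemma}

\begin{proof}
Bochner's formula and the Ricci bound give $\|u\|_{H^2}^2\leq C(\|\Delta_\ag u\|_{L^2}^2+\|u\|_{L^2}^2)$. The Ricci term of $\BB_\ag(u,u)$ is at most $C\|u\|_{L^2}\|u\|_{H^2}$ in absolute value. Hence
\begin{equation}\label{garding}
\|u\|_{H^2}^2\leq C\big(\BB_\ag(u,u)+\|u\|_{L^2}^2\big),
\end{equation}
and it suffices to prove $\|u\|_{L^2}^2\leq C\,\BB_\ag(u,u)$.

If this fails, there are $\ep_n\to0$, $\ag_n$ and $u_n\in K^\perp$ with $\|u_n\|_{L^2}=1$ and $\BB_{\ag_n}(u_n,u_n)\leq1/n$. By \eqref{garding} the $u_n$ are bounded in $H^2$. On each $M_\delta$ the metrics converge smoothly to $\omega$. So a subsequence converges to a function $u$, weakly in $H^2(M_\delta)$ and strongly in $L^2(M_\delta)$, for every $\delta>0$. The limit and its first two derivatives are square integrable on $M\setminus\{p_1,\dots,p_N\}$. Points are removable for Sobolev functions, so $u\in H^2(M)$.

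The set $\tM\setminus M_\delta$ has volume at most $C\delta^{2m}$. By \eqref{sobolev} and H\"older's inequality,
\[
\|u_n\|_{L^2(\tM\setminus M_\delta)}\leq C\delta^{3/2}.
\]
Consequently the $L^2$ norm, the orthogonality relations and the Ricci term of $\BB_{\ag_n}(u_n,u_n)$ all pass to the limit. The term $\|\Delta_{\ag_n}u_n\|_{L^2}^2$ is lower semicontinuous. Thus $\|u\|_{L^2}=1$, $u\perp\ker\LL_\omega$ and $\|\mathcal Du\|_{L^2}^2\leq0$, which is a contradiction.
\end{proof}

We measure right hand sides $f\in H^k$ with the norm
\[
\|f\|_*=\ep^2\|f\|_k+\ep^{-m}\|f\|_{L^{q'}} .
\]

\begin{prop}\label{inverse}
For each $f\in H^k$ there is a unique $u=\JJ_\ag f\in H^{k+4}\cap K^\perp$ such that $\LL_\ag u-f\in K$. It satisfies
\[
\ep^{-m}\|u\|_{H^2}+\|\dd u\|_{k+2}\leq C\|f\|_* .
\]
For fixed $\ep$, the operator $\JJ_\ag\colon H^k\to H^{k+4}$ depends continuously on $\ag$.
\end{prop}

\begin{proof}
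By Lemma \ref{coercive}, \eqref{sobolev} and the Lax--Milgram lemma, there is a unique $u\in H^2\cap K^\perp$ with $\BB_\ag(u,u')=\int fu'\,d\mu_\ag$ for all $u'\in H^2\cap K^\perp$. It satisfies $\|u\|_{H^2}\leq C\|f\|_{L^{q'}}$. The equation says that $\kappa=\LL_\ag u-f$ lies in $K$, so $u\in H^{k+4}$ by elliptic regularity.

The coefficients of $\kappa$ in the basis $\tp_i$ are at most $C\|f\|_{L^{q'}}$. This follows from \eqref{gram}, Lemma \ref{kernel} and the identity $\int\kappa\,\tp_i\,d\mu_\ag=\BB_\ag(u,\tp_i)-\int f\tp_i\,d\mu_\ag$. Hence
\[
\|\kappa\|_k+\|\dd u\|_0\leq C\ep^{-m}\|f\|_{L^{q'}}\leq C\|f\|_* .
\]
Now apply \eqref{elliptic} to $\dd u$ and then to $\Delta_\ag u$:
\[
\|\dd u\|_{k+2}\leq C\big(\|\Delta_\ag u\|_{k+2}+\|\dd u\|_0\big)\leq C\big(\ep^2\|\Delta_\ag^2u\|_k+\|\dd u\|_0\big).
\]
We have $\Delta_\ag^2u=f+\kappa-\langle\rho_\ag,\dd u\rangle$ with $\rho_\ag=\OO(1)$. So the right hand side is at most $C\|f\|_*+C\ep^2\|\dd u\|_k$, and the last term can be absorbed on the left.

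Finally, $(u,\kappa)\mapsto\big(\LL_\ag u-\kappa,(\int u\,\tp_i\,d\mu_\ag)_i\big)$ is an isomorphism from $H^{k+4}\times K$ to $H^k\times\RR^{d+1}$ which depends continuously on $\ag$. So does its inverse, of which $\JJ_\ag$ is a component.
\end{proof}

\section{Nonlinear analysis}\label{nonlinear}

We now solve the Kcsc equation modulo $K$, for every $\ag$. Integration in polar coordinates gives $\|(\ep/r)^{2m}\|_{L^t}\leq C_t\,\ep^{2m/t}$ for $t>1$. Taking $t=2$ and $t=q'$, we deduce from Lemmas \ref{error} and \ref{kernel} that
\begin{equation}\label{sizes}
\|E\|_*\leq C_1\ep^{3/2},\qquad \|\LL_\ag^*\tp_i\|_{L^{q'}}\leq C\ep^{m-1/2}.
\end{equation}

\begin{lemma}\label{quadratic}
Suppose that $\|\alpha\|_{k+2}$ and $\|\alpha'\|_{k+2}$ are smaller than a suitable constant, and put $D=(\|\alpha\|_{k+2}+\|\alpha'\|_{k+2})\,\|\alpha-\alpha'\|_{k+2}$. Then
\[
\|Q_\ag(\alpha)-Q_\ag(\alpha')\|_{L^1}\leq C\ep^{2m-2}D,\qquad
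\|Q_\ag(\alpha)-Q_\ag(\alpha')\|_*\leq C\ep^{-1/2}D .
\]
\end{lemma}

\begin{proof}
By \eqref{Q}, $f=Q_\ag(\alpha)-Q_\ag(\alpha')$ is a convergent sum of products. Each product has one factor built from $\alpha-\alpha'$, at least one built from $\alpha$ or $\alpha'$, and at most two derivatives in all. Each derivative costs a factor $\ep^{-1}$, so \eqref{algebra} gives $\|f\|_k\leq C\ep^{-2}D$. In particular $\|f\|_{L^2}\leq C\ep^{m-2}D$. Estimating two factors in $L^2$ and the others in $L^\infty$ gives $\|f\|_{L^1}\leq C\ep^{2m-2}D$. By interpolation, $\|f\|_{L^{q'}}\leq C\ep^{2m/q'-2}D=C\ep^{m-1/2}D$.
\end{proof}

\begin{prop}\label{reduced}
For small $\ep$ and every $\ag\in[\ep/\Lambda,\Lambda\ep]^N$ there is a smooth K\"ahler form $\omega_\ag+\dd u$ on $\tM$ with scalar curvature
\[
s+\sum_{i=0}^d\lambda_i(\ag)\,\tp_i .
\]
The coefficients $\lambda_i$ are continuous in $\ag$, and for $l=0,\dots,d$
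\begin{equation}\label{test}
\sum_{i=0}^d\lambda_i(\ag)\int_{\tM}\tp_i\,\tp_l\,d\mu_\ag=\int_{\tM}E\,\tp_l\,d\mu_\ag+O(\ep^{2m+1}).
\end{equation}
\end{prop}

\begin{proof}
Consider the map $f\mapsto E+Q_\ag(\dd\JJ_\ag f)$ on the ball $\|f\|_*\leq2C_1\ep^{3/2}$ of $H^k$. By Proposition \ref{inverse} and Lemma \ref{quadratic}, its Lipschitz constant is at most $C\ep^{-1/2}\ep^{3/2}=C\ep$. It sends $0$ to $E$, so by \eqref{sizes} it is a contraction of this ball. Let $f$ be the fixed point and $u=\JJ_\ag f$. Then
\[
\|\dd u\|_{k+2}\leq C\ep^{3/2},\qquad \|u\|_{L^q}\leq C\ep^{m+3/2}.
\]
By \eqref{algebra} the form $\omega_\ag+\dd u$ is positive. By \eqref{expansion}, its scalar curvature minus $s$ equals
\begin{equation}\label{equation}
E-\LL_\ag u+Q_\ag(\dd u)=f-\LL_\ag u\in K .
\end{equation}
This defines the $\lambda_i$. Since $u\in H^{k+4}\subset C^{4,1/2}$ solves an elliptic equation with smooth data, it is smooth. For fixed $\ep$ the Picard iterates starting at $0$ are continuous in $\ag$ and converge uniformly. So $f$, $u$ and the $\lambda_i$ are continuous in $\ag$.

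To prove \eqref{test}, integrate \eqref{equation} against $\tp_l$. By \eqref{sizes} and Lemma \ref{quadratic},
\[
\Big|\int_{\tM}\tp_l\,\LL_\ag u\,d\mu_\ag\Big|\leq\|u\|_{L^q}\|\LL_\ag^*\tp_l\|_{L^{q'}}\leq C\ep^{2m+1},
\qquad \|Q_\ag(\dd u)\|_{L^1}\leq C\ep^{2m+1}.\qedhere
\]
\end{proof}

\section{The balancing condition}\label{balancing}

\subsection{Computation of the obstruction}

The integral on the right of \eqref{test} involves only the explicit metric $\omega_\ag$.

\begin{prop}\label{obstruction}
For $\varphi\in\ker\LL_\omega$,
\[
\int_{\tM}E\,\tp\,d\mu_\ag=\sum_{j=1}^Nv_j\,a_j^{2m}\,\big(\Delta_\omega\varphi+s\,\varphi\big)(p_j)+O(\ep^{2m+1/4}).
\]
\end{prop}

\begin{proof}
The function $E$ vanishes outside the sets $\tU$, so we work in one of them. Put $\phi=\varphi-\varphi(p)$. Then $\LL_\omega\phi=0$ and $\phi=O(|z|^2)$.

\smallskip
\noindent{\bf Step 1: the constant part of $\varphi$.}
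We have $\rho_\ag=-\dd\log(\omega_\ag^m/\eta_a^m)$ on $\tU$ and $\rho_\omega=-\dd\log(\omega^m/\omega_0^m)$ on $U$. Near the boundary the two metrics agree, and so do the two logarithms. Stokes' theorem gives $\int_{\tU}s_\ag\,d\mu_\ag=s\int_Ud\mu_\omega$, that is,
\[
\int_{\tU}E\,d\mu_\ag=-s\int_U(V-1)\,d\mu_\omega .
\]
Therefore
\[
\int_{\tU}E\,\tp\,d\mu_\ag=\int_UW\,d\mu_\omega,\qquad W:=(1-\chi_{R\ep})\,\phi\,E\,V-s\,\varphi(p)\,(V-1).
\]

\noindent{\bf Step 2: linearization.}
Let $\delta=\ep^{1/2}$ and $\zeta=\chi_\delta$. By Lemma \ref{error}, $|W|\leq C\ep^{2m}|z|^{2-2m}$. Hence $\int\zeta W\,d\mu_\omega=O(\ep^{2m}\delta^2)=O(\ep^{2m+1})$.

For $|z|\geq\delta$ we have $\omega_\ag=\omega+\dd w$ with $\dd w=\OO(\ep^{2m}r^{-2m})$. By \eqref{expansion} and \eqref{Q},
\[
E=-\LL_\omega w+O(\ep^{4m}r^{-4m-2}),\qquad V-1=\Delta_\omega w+O(\ep^{4m}r^{-4m}).
\]
Thus $W=-\phi\,\LL_\omega w-s\varphi(p)\Delta_\omega w+O(\ep^{4m}r^{-4m})$ in this region. The integral of the remainder is $O(\ep^{4m}\delta^{-2m})=O(\ep^{3m})$.

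Multiply by $1-\zeta$ and integrate by parts. There are no boundary terms, since $1-\zeta$ vanishes near $p$ and $w$ vanishes near $\partial U$. The operator $\LL_\omega$ is self-adjoint and $\LL_\omega((1-\zeta)\phi)=-\LL_\omega(\zeta\phi)$, so
\[
\int_UW\,d\mu_\omega=\int_Uw\,T\,d\mu_\omega+O(\ep^{2m+1}),\qquad T:=\LL_\omega(\zeta\phi)+s\,\varphi(p)\,\Delta_\omega\zeta .
\]

\noindent{\bf Step 3: reduction to the flat metric.}
The function $T$ is supported in $\delta\leq|z|\leq2\delta$ and is $O(\delta^{-2})$. On this annulus $w=a^{2m}G+O(\ep^{2m+1/2}\delta^{3/2-2m})$, by Proposition \ref{joyce}. Replacing $w$ by $a^{2m}G$ therefore changes the integral by $O(\ep^{2m+1/2}\delta^{-1/2})=O(\ep^{2m+1/4})$.

On the ball $|z|\leq2\delta$, the derivatives of order $l$ of $\zeta\phi$, of $\delta^2\zeta$ and of $\omega-\omega_0$ are $O(\delta^{2-l})$. Hence on this ball
\[
T\,d\mu_\omega=\big(\Delta_0T_0+O(1)\big)\,d\mu_0,\qquad T_0:=\Delta_0(\zeta\phi)+s\,\varphi(p)\,\zeta .
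\]
The integral of $|G|$ over the ball is $O(\delta^2)=O(\ep)$. So \eqref{newton} gives
\[
\int_UG\,T\,d\mu_\omega=v\,T_0(0)+O(\ep)=v\,\big(\Delta_\omega\varphi+s\,\varphi\big)(p)+O(\ep).
\]
Multiplying by $a^{2m}$ and summing over the points completes the proof.
\end{proof}

\subsection{Tuning the scales}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{gram}, \eqref{test} and Proposition \ref{obstruction}, the coefficients $\lambda_0,\dots,\lambda_d$ are $O(\ep^{2m})$, and
\begin{equation}\label{lambda}
\lambda_i(\ag)=\sum_{j=1}^N\Theta_{ij}\,v_j\,a_j^{2m}+O(\ep^{2m+1/4}),\qquad i=1,\dots,d,
\end{equation}
uniformly in $\ag$. Since $\Theta$ has rank $d$, it has a right inverse $S\colon\RR^d\to\RR^N$. For $y$ in a small fixed ball of $\RR^d$, define $\ag(y)\in[\ep/\Lambda,\Lambda\ep]^N$ by
\[
2\,v_j\,a_j(y)^{2m}=\ep^{2m}\,(\bg+Sy)_j .
\]
As $\Theta\bg=0$, formula \eqref{lambda} becomes
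\[
2\,\ep^{-2m}\,(\lambda_1,\dots,\lambda_d)\big(\ag(y)\big)=y-e(y),
\]
where $e$ is continuous and $|e|\leq C_2\ep^{1/4}$. For small $\ep$ the map $e$ sends the closed ball of radius $C_2\ep^{1/4}$ to itself. By Brouwer's theorem it has a fixed point $y$ there.

For $\ag=\ag(y)$ we have $\lambda_1=\dots=\lambda_d=0$. So the metric of Proposition \ref{reduced} has constant scalar curvature $s+\lambda_0\tp_0$. Put $\tilde b_j=a_j/\ep$. By \eqref{class} the metric lies in the class $\pi^*[\omega]+\sum_j\ep^2\tilde b_j^2[\tilde\eta_j]$, and
\[
\tilde b_j^{2m}=\frac{b_j+(Sy)_j}{2v_j}=B_j^{2m}+O(\ep^{1/4}).\qedhere
\]
\end{proof}

\end{document}
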